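\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem*{hyp}{Assumption $\mathcal H(n)$: Bounded drift}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathcal T}
\newcommand{\Hyp}{\mathcal H}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tauclo}{\tau_{\rm clo}}

\title{A short proof of diffusivity for the Lorentz mirror walk in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A light ray moves on $\Z^d$ among mirrors placed independently at density $p$.
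Elboim, Gloria and Hern\'andez proved that for $d\ge4$ and small $p$ its mean
square displacement is diffusive, with the constant predicted by kinetic theory,
up to time $e^{\log^2(1/p)}$. We give a short, self-contained proof. It is an
induction on a single quantity, the expected future displacement given the past.
The same proof reaches stretched exponential times and gives a smaller error term.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main result}

\subsection{Transport among frozen scatterers}

A particle moving among dilute random scatterers is ballistic up to its mean free
time. If the scatterers were resampled at every step, it would diffuse from then
on. When they are frozen the particle can meet the same scatterer twice, and one
has to show that this memory does not spoil diffusion. Direct comparison with the
memoryless motion, as in the work of Kesten and Papanicolaou \cite{KP} on
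stochastic acceleration and of Lutsko and T\'oth \cite{LT} on the Lorentz gas,
covers times up to a fixed power of the small parameter.

The mirror model of Ruijgrok and Cohen \cite{RC} is a lattice version of this
problem. For this model Elboim, Gloria and Hern\'andez \cite{EGH} went beyond
every fixed power in dimensions $d\ge4$. Our purpose is to give a simpler proof of
their theorem.

\subsection{Diffusivity of the mirror walk}

Let $\mathbf M_d$ be the set of maps $m$ from $\{\pm e_1,\dots,\pm e_d\}$ to itself
such that
\[
 m(-m(v))=-v\quad\text{and}\quad m(v)\ne-v\qquad\text{for all }v.
\]
We call these maps \emph{matchings}, since $v\mapsto-m(v)$ is an involution without
fixed points. The environment $(\mathbb M_x)_{x\in\Z^d}$ is i.i.d.: each
$\mathbb M_x$ is uniform in $\mathbf M_d$ with probability $p$, and is the identity
otherwise. The Lorentz mirror walk $W_L=(X_L,V_L)$ starts from $(0,e_1)$ and obeys
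\begin{equation}\label{eq:dyn}
 X_L(t+1)=X_L(t)+V_L(t),\qquad V_L(t+1)=\mathbb M_{X_L(t+1)}(V_L(t)).
\end{equation}
We write $|\cdot|$ for the Euclidean norm.

\begin{thm}[{\cite[Theorem 1.1]{EGH}}]\label{th:EGH}
If $d\ge4$, $p$ is small enough and $p^{-5/4}\le T\le e^{\log^2(1/p)}$, then
\[
 \Big|\frac pT\,\E|X_L(T)|^2-\frac{2d-1}{d-1}\Big|\le p^{1/9}.
\]
\end{thm}

We prove it in the following stronger form.

\begin{thm}\label{th:strong}
Let $d\ge4$, let $p$ be small enough depending on $d$, and let $K$ be an integer
with $\log(1/p)\le K\le p^{-1/200}$. Then for all $1\le T\le e^K$,
\[
 \Big|\frac pT\,\E|X_L(T)|^2-\frac{2d-1}{d-1}\Big|\le pK^{104}+\frac{K^5}{pT}.
\]
\end{thm}

To deduce Theorem~\ref{th:EGH}, take $K=\lfloor p^{-1/200}\rfloor\ge\log^2(1/p)$.
For $T\ge p^{-5/4}$ the error is at most $p^{0.48}+p^{0.225}\le p^{1/9}$. The
exponents are not optimized, and the argument says nothing about infinite times.
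It is already remarked in \cite{EGH} that the method of that paper could be
extended to times $e^{p^{-c}}$.

The closest earlier work is \cite{EGH} itself, which contains the only other proof
of Theorem~\ref{th:EGH} that we know of. It adapts the multiscale induction of
Elboim and Sly \cite{ES} for the interchange process. (Infinite cycles in that
process have since been obtained for all $d\ge3$ by a different method \cite{Kl}.)
The induction in \cite{EGH} carries a bound on transition probabilities and a tail
bound. To propagate them, one shows that so-called relaxed times are dense, uses
the velocity coupling of \cite{LT} to approximate the walk by a concatenation of
independent walks, and applies concentration and Fourier estimates to the
resulting sums. A dyadic iteration then gives the variance. None of these steps is
needed here.

\subsection{Ideas in the proof}

We carry one hypothesis through the induction. It says that if the past is nowhere
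crowded, then the conditional mean of the future displacement is at most $3t_*$,
where $t_*$ is slightly more than the mean free path.

Under this hypothesis the walk stays within $3t_*$ of a martingale. A short-time
estimate shows that this martingale is almost isotropic, so $|x|^{-2\alpha}$ is
superharmonic for it even when $\alpha$ is very close to $1$. This bounds the Green
function. The bound has two consequences: the past does not become crowded, and the
future is unlikely to collide with the past.

Now wait until the walk turns at a new site, and start there a second walk which
uses the same randomness but has no memory. The new direction is symmetric, so the
second walk has mean displacement \emph{exactly} zero. The two walks agree until the
first one collides with its earlier past, which has small probability $\delta$. If
this happens we let them separate and bound the remaining drift of each. Roughly,
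the worst drift $D$ therefore satisfies
\[
 D\le t_*+2\delta D,
\]
and the hypothesis improves itself. Since only means are compared, the two walks
never have to be brought back together. This is the main simplification. The same
comparison identifies the diffusion constant through the Green--Kubo identity.

Several ingredients are borrowed, and are proved below in the form we need.
Regeneration, the control of crowded regions, and comparison with a walk that has
forgotten its past come from \cite{ES,EGH}. The count of dangerous times in
Section~\ref{sec:KP} is a variant of \cite[Lemma 4.1]{EGH}. Splitting a collision
into an approach followed by an unlikely local event is the scheme of
\cite[Section 5.1]{EGH}. The general tools are classical: martingale approximation
\cite{Go}, power Lyapunov functions \cite{La} (see \cite{PPS} for self-interacting
walks), and Khas'minskii's argument for additive functionals \cite{Kh}.
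Self-improving bounds are familiar from the lace expansion \cite{Sl}.

\subsection{Organization of the paper}

Section~\ref{sec:walk} constructs the walk, and Section~\ref{sec:hyp} states the
induction hypothesis. Section~\ref{sec:KP} contains the short-time estimate.
Sections~\ref{sec:green} and~\ref{sec:restart} carry out the two halves of the
argument above, and Section~\ref{sec:end} concludes.

Constants $c,C>0$, and those implicit in $O(\cdot)$ and $\asymp$, depend only on
$d$. Times are elements of $\N=\{0,1,\dots\}$. We fix $K$ as in
Theorem~\ref{th:strong} and set
\begin{gather*}
 \bar T=\lfloor e^K\rfloor,\qquad t_*=K^2\lceil1/p\rceil,\qquad \ell=K^6t_*,\qquad
 r=K^2\ell,\\
 \Lambda=K^{24},\qquad \eps=pK^{53},\qquad \delta=pK^{93}.
\end{gather*}
Thus $K$ is large and $\delta\le p^{1/2}$. A probability is \emph{negligible} if it
is at most $e^{-cK^2}$. As $\bar T/p\le e^{2K}$, it stays negligible after
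multiplication by any fixed power of $\bar T/p$.

\section{Driving sequence and regenerated walk}\label{sec:walk}

\subsection{The construction}

Let $m_1,m_2,\dots$ be independent copies of $\mathbb M_0$. Let
$\F_t=\sigma(m_1,\dots,m_t)$, and write $\P_t,\E_t$ for conditioning on $\F_t$.
Conditional estimates proved at fixed times also hold at stopping times, by
splitting according to their value. The law of $m_t$ is invariant under lattice
symmetries. For a given direction $v$, the direction $m_t(v)$ equals $v$ with
probability $1-q$ and is otherwise uniform among those perpendicular to $v$, where
\[
 q=p\,\frac{2d-2}{2d-1}.
\]

The \emph{regenerated walk} $W=(X,V)$ starts from $(0,e_1)$. It has a
\emph{memory}, initially empty, which assigns matchings to finitely many sites. At
each time $t\ge1$ it does the following.
\begin{enumerate}
\item It moves to $X(t)=X(t-1)+V(t-1)$.
\item If $X(t)$ is not in the memory, it stores $m_t$ there. We then call $t$
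\emph{fresh}.
\item It obtains $V(t)$ by applying the matching stored at $X(t)$ to $V(t-1)$.
\item If $W(t)=W(0)$, it erases the whole memory.
\end{enumerate}
Both $X(t)$ and the event that $t$ is fresh are $\F_{t-1}$-measurable.

Let $\tauclo$ be the time of the first erasure. Up to this time the construction
reveals an i.i.d.\ environment one site at a time. We may therefore couple $W_L$
with $W$ so that they agree on $[0,\tauclo]$, after which $W_L$ is periodic.

\begin{lemma}\label{lem:edges}
The walk does not traverse an edge twice, in either direction, without an erasure
in between. In particular, each stored matching is used at most $2d$ times.
\end{lemma}

\begin{proof}
Between erasures the walk starts from $W(0)$ and follows \eqref{eq:dyn} in a fixed
environment. This dynamics is injective, so the first state to be repeated is
$W(0)$. This excludes two traversals in the same direction. Suppose that the step
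from time $t$ reverses the step from time $s<t$, that is, $X(t)=X(s+1)$ and
$V(t)=-V(s)$, and take $t-s$ minimal. Since $m(v)\ne-v$, we have $t\ge s+2$. The
relation $m(-m(v))=-v$ at the site $X(t)$ gives $V(t-1)=-V(s+1)$. Hence $t-1>s+1$
and the step from $t-1$ reverses the step from $s+1$, contradicting minimality.
\end{proof}

\subsection{Turns, marks and collisions}

A time $t$ is a \emph{turn} if $V(t)\ne V(t-1)$, in which case $V(t)\perp V(t-1)$.
Let
\[
 \sigma_t=\min\{u>t:\ u\text{ is a fresh turn}\}.
\]
By Lemma~\ref{lem:edges} there are infinitely many fresh times. Each is a turn with
conditional probability $q$, so $\sigma_t$ is almost surely finite.

The set of \emph{marked times} is
\[
 \T=\{s\ge1:m_s\ne\id\}\cup\ell\N ,
\]
and for $s\in\T$ we say that a \emph{mark} is laid at $X(s)$ at time $s$. Marks are
counted with multiplicity and are never erased. Every turn takes place at a marked
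site. The multiples of $\ell$ are included so that the origin is marked and every
visited site is within distance $\ell$ of a mark already laid.

A time $t\ge1$ is a \emph{collision} if
\begin{enumerate}[(i)]
\item $X(t)$ was marked before time $t$, or
\item $t$ is not fresh and $m_t\ne\id$.
\end{enumerate}
At a time which is neither fresh nor a collision, both $m_t$ and the stored
matching are the identity. Consequently,
\begin{equation}\label{eq:free}
 V(t)=m_t(V(t-1))\quad\text{whenever $t$ is not a collision.}
\end{equation}

We measure the \emph{crowding} of the past by
\[
 \lambda_t=\max_{y\in\Z^d}\Phi_t(y),\qquad
 \Phi_t(y)=\sum_{s\in\T,\ s\le t}w(X(s)-y),\qquad w(x)=\frac1{1+|x|^2/r^2}.
\]
The maximum is attained in $[-t,t]^d$, because projecting $y$ onto this box does
not increase its distance to any $X(s)$. We have $\lambda_0=1$. The process
$\lambda_t$ is nondecreasing, and it grows only at marked times, by at most $1$. We
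will often use that
\begin{equation}\label{eq:w}
 w(z)\ge\tfrac12\quad\text{and}\quad w(x+z)\le3w(x)\qquad
 \text{for all $x$ and all $|z|\le r$.}
\end{equation}

\section{Induction hypothesis and structure of the proof}\label{sec:hyp}

\subsection{Induction hypothesis and main estimates}

Let $D_n(\lambda)$ be the smallest nonnegative number such that, for all
$t\le T\le n$,
\[
 \big|\E_t[X(T)-X(t)]\big|\le D_n(\lambda)\qquad
 \text{on the event }\{\lambda_t\le\lambda\}.
\]
Since the walk has unit speed,
\begin{equation}\label{eq:trivial}
 D_n(\lambda)\le n\qquad\text{and}\qquad D_{n+1}(\lambda)\le D_n(\lambda)+1 .
\end{equation}

\begin{hyp}
We have $D_n(6\Lambda)\le3t_*$.
\end{hyp}

\begin{thm}\label{th:main}
Assumption $\Hyp(\bar T)$ holds. Moreover, for $1\le T\le\bar T$,
\begin{gather}
 \big|\E|X(T)|^2-2T/q\big|\le C(\delta t_*T+t_*^2),\label{eq:var}\\
 \P(\tauclo\le T)\le\delta,\label{eq:clo}\\
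 \P\Big(\max_{t\le T}|X(t)|>2K\sqrt{\ell T}\Big)\le e^{-cK^2}.\label{eq:tail}
\end{gather}
\end{thm}

\subsection{Proof of Theorem~\ref{th:strong}}

We have $X_L(T)=X(T)$ unless $\tauclo\le T$, and in all cases
$|X_L(T)|\le\max_{t\le T}|X(t)|$. By \eqref{eq:clo} and \eqref{eq:tail},
\[
 \frac pT\Big|\E|X_L(T)|^2-\E|X(T)|^2\Big|
 \le4K^2p\ell\,\delta+pTe^{-cK^2}\le CpK^{103}.
\]
Since $2p/q=(2d-1)/(d-1)$, the estimate \eqref{eq:var} gives
\[
 \Big|\frac pT\,\E|X(T)|^2-\frac{2d-1}{d-1}\Big|\le CpK^{95}+\frac{CK^4}{pT}.
\]
Adding the two bounds proves the theorem, as $K$ is large.\qed

\subsection{Structure of the proof of Theorem~\ref{th:main}}

Section~\ref{sec:KP} uses no induction hypothesis. In Sections~\ref{sec:green}
and~\ref{sec:restart} we fix $n\le\bar T$ and assume $\Hyp(n)$. In
Section~\ref{sec:end} we deduce that $D_n(6\Lambda)\le2t_*$, which implies
$\Hyp(n+1)$ by \eqref{eq:trivial}.

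\section{The Kesten--Papanicolaou argument}\label{sec:KP}

The next lemma is our only estimate at the lattice scale. It holds for every
uncrowded past, even if the walk is heading straight for an old mirror.

\begin{lemma}\label{lem:local}
Let $t\ge0$. On the event $\{\lambda_t\le K^{26}\}$ the following hold under $\P_t$.
\begin{enumerate}[\rm(a)]
\item Except with negligible probability, $\sigma_t\le t+t_*$ and
$\lambda_{t+2\ell}\le\lambda_t+\Lambda$.
\item With probability at least $1-\eps$, we have $\sigma_t\le t+t_*$ and there is
no collision in $(\sigma_t,t+2\ell]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $J=(t,t+2\ell]$ and let $B$ be the closed ball of radius $3\ell$ around $X(t)$.
Let $\Omega$ be the event that $J$ contains at most $\Lambda$ marked times. Since
$\E_t2^{|\T\cap J|}\le4e^{2p\ell}$ and $p\ell\le2K^8$, the complement of $\Omega$
has negligible probability. On $\Omega$ we have
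$\lambda_{t+2\ell}\le\lambda_t+\Lambda$, and by \eqref{eq:w} the number of marks
laid in $B$ up to time $t+2\ell$ is at most $2\lambda_t+\Lambda\le N:=3K^{26}$.

Call $u\in J$ \emph{aligned} if some site $y\in B$ marked before time $u$ satisfies
\[
 (X(u)-y)\cdot V(u-1)=0 .
\]
This event belongs to $\F_{u-1}$.

\medskip\noindent\emph{Step 1. On $\Omega$ there are at most $S:=(2dN+1)N$ aligned
times.}
Each turn in $J$ uses a matching stored in $B$ at a marked time, so by
Lemma~\ref{lem:edges} there are at most $2dN$ turns. Hence $J$ splits into at most
$2dN+1$ intervals on which $V(u-1)$ is constant. On each of them $X(u)\cdot V(u-1)$
is strictly increasing, so each mark accounts for at most one aligned time.

\medskip\noindent\emph{Step 2. Every $u\in J$ which is not fresh is aligned.}
Let $s<u$ be the time at which the matching now at $X(u)$ was stored. If $s\in\T$,
take $y=X(u)$. Otherwise the walk went straight through $X(u)$ at time $s$, so
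$V(u-1)\perp V(s)$ by Lemma~\ref{lem:edges}. Let $s'$ be the last time before $s$
which is a turn or a multiple of $\ell$. Then $y=X(s')$ was marked before $u$, and
$X(u)-y=(s-s')V(s)$ with $s-s'\le\ell$. Thus $y\in B$ and $u$ is aligned.

\medskip\noindent\emph{Step 3. Proof of {\rm(a)}.}
We have $S\le CK^{52}\le t_*/2$. So on $\Omega$ at least half of the times in
$(t,t+t_*]$ are fresh. The probability that none of the first $\lceil t_*/2\rceil$
fresh times after $t$ is a turn is at most $(1-q)^{t_*/2}$, which is negligible.

\medskip\noindent\emph{Step 4. Proof of {\rm(b)}.}
The probability that $m_u\ne\id$ at one of the first $S$ aligned times is at most
$pS\le\eps/2$. By Step 1 and (a), with probability at least $1-\eps$ we therefore
have $\sigma_t\le t+t_*$ and
\begin{equation}\label{eq:idle}
 m_u=\id\quad\text{at every aligned time }u.
\end{equation}
Assume \eqref{eq:idle}, and suppose that there is a first collision $u$ in
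$(\sigma_t,t+2\ell]$. By Step 2 it is not of type (ii), so $y=X(u)$ was marked
before $u$. Let $u'$ be the last turn in $[\sigma_t,u)$. Then $m_{u'}\ne\id$,
either because $u'=\sigma_t$ or by \eqref{eq:free}. The walk moves in a straight
line during $[u',u]$. Hence $y$ was marked before $u'$, and $y-X(u')$ is parallel to
$V(u')$, thus perpendicular to $V(u'-1)$. So $u'$ is aligned, contradicting
\eqref{eq:idle}.
\end{proof}

\section{Martingale approximation, Green function, and crowding}\label{sec:green}

Assume $\Hyp(n)$ for some $n\le\bar T$.

\subsection{An almost isotropic martingale}

Let $\zeta=\min\{t:\lambda_t>2\Lambda\}$ and define the martingale
\[
 M(t)=\E_{t\wedge\zeta}[X(n)],\qquad t\le n.
\]
Since $\lambda_{t\wedge\zeta}\le2\Lambda+1$, Assumption $\Hyp(n)$ gives
\begin{equation}\label{eq:M}
 |M(t)-X(t\wedge\zeta)|\le3t_* .
\end{equation}

\begin{lemma}\label{lem:cov}
Let $t+\ell\le n$ and $Y=M(t+\ell)-M(t)$. Then $|Y|\le2\ell$, and on
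$\{\lambda_t\le\Lambda\}$,
\[
 \E_t[Y\otimes Y]=\gamma\big(\Id+O(K^{-2})\big),\qquad\text{where }
 \gamma:=\frac{2\ell}{dq}\asymp K^4t_*^2 .
\]
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:M}. For the second we compare $Y$ with a
memoryless walk. Put $k=\ell-t_*$ and
\[
 v_0=V(t+t_*),\qquad v_i=m_{t+t_*+i}(v_{i-1}),\qquad Z=v_0+\dots+v_{k-1}.
\]
The Markov chain $(v_i)$ satisfies
\[
 \E[v_{i+1}\mid v_i]=(1-q)v_i,\qquad
 \E\big[v_{i+1}\otimes v_{i+1}-\tfrac1d\Id\mid v_i\big]
 =\big(1-\tfrac{d}{d-1}q\big)\big(v_i\otimes v_i-\tfrac1d\Id\big).
\]
Hence $\E_t[v_i\otimes v_j]=\frac1d(1-q)^{|i-j|}\Id+O((1-q)^{\max(i,j)})$. Summing
over $i,j<k$,
\[
 \E_t[Z\otimes Z]=\frac{2k}{dq}\Id+O(k+q^{-2})=\gamma\Id+O(t_*^2).
\]
When both conclusions of Lemma~\ref{lem:local} hold, we have $\zeta>t+\ell$ and, by
\eqref{eq:free}, $Z=X(t+\ell)-X(t+t_*)$. Then $|Y-Z|\le7t_*$ by \eqref{eq:M}. In
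all cases $|Y-Z|\le3\ell$. Therefore
$\E_t|Y-Z|^2\le49t_*^2+18\eps\ell^2\le Ct_*^2$, and the Cauchy--Schwarz inequality
gives $\E_t[Y\otimes Y]=\gamma\Id+O(t_*\sqrt\gamma)$.
\end{proof}

\subsection{The Green function}

The assumption $d\ge4$ enters in the next lemma.

\begin{lemma}\label{lem:green}
Let $t\le n$, $|y|\le e^{2K}$ and
$U=\{u\in t+\ell\N:\ u\le n,\ \lambda_u\le\Lambda\}$. Then
\begin{align}
 \E_t\sum_{u\in U}w(X(u)-y)&\le CK^{13},\label{eq:G1}\\
 \E_t\sum_{u\in U}w(X(u)-y)^2&\le CK^{13}\,w(X(t)-y).\label{eq:G2}
\end{align}
\end{lemma}

\begin{proof}
Let $f=w^\alpha$, where $\alpha=1/K$ or $\alpha=1-1/K$. As $d\ge4$,
\[
 \Delta f=-\frac{2\alpha}{r^2}\big(d-2(1+\alpha)(1-w)\big)w^{1+\alpha}
 \le-\frac{4\alpha(1-\alpha)}{r^2}w^{1+\alpha}\le-\frac2{Kr^2}w^{1+\alpha}.
\]
Also $|\nabla^jf|\le Cr^{-j}w^{1+\alpha}$ for $j=2,3$. Let $u+\ell\le n$ and expand
$f$ to second order at $M(u)-y$. The linear term has mean zero. We use
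Lemma~\ref{lem:cov} for the quadratic term, and \eqref{eq:w} together with
$\E_u|Y|^3\le C\ell\gamma$ for the remainder. On $\{\lambda_u\le\Lambda\}$ this
gives
\begin{align*}
 \E_u\big[f(M(u+\ell)-y)-f(M(u)-y)\big]
 &\le\frac\gamma{r^2}\Big(-\frac1K+\frac C{K^2}+\frac{C\ell}r\Big)
   w(M(u)-y)^{1+\alpha}\\
 &\le-cK^{-13}\,w(X(u)-y)^{1+\alpha}.
\end{align*}
In the second line we used $\ell/r=K^{-2}$, $\gamma/r^2\asymp K^{-12}$,
\eqref{eq:M} and \eqref{eq:w}.

Multiply by the $\F_u$-measurable indicator of $\{u\in U\}$, sum over
$u\le n-\ell$, and apply $\E_t$. Since $U$ is an initial segment of $t+\ell\N$, the
increments of $f$ telescope. As $f\ge0$, and $f(M(t)-y)\le3f(X(t)-y)$ if $U$ is
nonempty, we obtain
\[
 \E_t\sum_{u\in U}w(X(u)-y)^{1+\alpha}\le CK^{13}\,w(X(t)-y)^\alpha .
\]
Here we have restored the possible last term, with $u>n-\ell$. It is at most $9$
times the preceding term by \eqref{eq:w}, or at most $w(X(t)-y)^\alpha$ if $u=t$.

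Finally, $w(X(u)-y)\ge e^{-4K}$ for all $u\le n$, so a change of $1/K$ in an
exponent costs at most a factor $e^4$. The two values of $\alpha$ give
\eqref{eq:G1} and \eqref{eq:G2}.
\end{proof}

\subsection{Crowding is unlikely}

\begin{proposition}\label{prop:crowd}
The probability $\P(\lambda_n>\Lambda)$ is negligible.
\end{proposition}

\begin{proof}
Let $\eta=n\wedge\min\{t:\lambda_t>\Lambda\}$. Fix a site $y\in[-n,n]^d$ and put
$A_t=\Phi_{t\wedge\eta}(y)$. For $t\le n$, the interval $(t,\eta]$ is covered by the
blocks $(u,u+\ell]$ with $u\in U$. Given $\F_u$, such a block contains on average at
most $1+p\ell\le CK^8$ marked times, and each adds at most $3w(X(u)-y)$ to $A$. By
\eqref{eq:G1},
\[
 \E_t[A_n-A_t]\le CK^{21}.
\]
Let $\rho_j$ be the first time at which $A$ exceeds $jK^{22}$. On $\{\rho_j\le n\}$
we have $A_{\rho_j}\le jK^{22}+1$, so Markov's inequality gives
$\P_{\rho_j}(\rho_{j+1}\le n)\le1/2$. Hence
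$\P(A_n>\Lambda)=\P(\rho_{K^2}\le n)\le2^{-K^2}$. If $\lambda_n>\Lambda$, then
$A_n>\Lambda$ for one of the $(2n+1)^d$ choices of $y$, and a union bound concludes.
\end{proof}

\section{Restarting the walk}\label{sec:restart}

We still assume $\Hyp(n)$ with $n\le\bar T$. Fix $t\le n$ and $\lambda\ge0$ with
$\lambda+5\Lambda\le K^{26}$. Throughout this section we work on the event
$\{\lambda_t\le\lambda\}$ and write $\sigma=\sigma_t$.

\begin{proposition}[The drift after a fresh turn is small]\label{prop:drift}
For $t\le T\le n$,
\[
 \big|\E_t[X(T)-X(\sigma\wedge T)]\big|\le2\delta D_n(\lambda+5\Lambda)+1 .
\]
\end{proposition}

Let $W'=(X',V')$ be the regenerated walk which starts from $W'(0)=W(\sigma)$ with
empty memory and is driven by $m_{\sigma+1},m_{\sigma+2},\dots$. Let $\lambda'_j$ be
its crowding after $j$ steps. Given $\F_\sigma$, it is a copy of $W$ up to a lattice
symmetry, so the definition of $D_n$ and the results of Section~\ref{sec:green}
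apply to it.

Let $\mathcal P$ consist of the origin and the sites in the memory of $W$ at the end
of step $\sigma$. Define
\[
 \tau=\min\{u>\sigma:\ u\text{ is a collision of $W$ and }X(u)\in\mathcal P\}.
\]

\begin{lemma}\label{lem:agree}
If $\sigma+j\le\tau$, then $X(\sigma+j)=X'(j)$ and
$\lambda_{\sigma+j}\le\lambda_\sigma+4\lambda'_j$.
\end{lemma}

\begin{proof}
The sites $0$ and $X(\sigma)$ are marked and belong to $\mathcal P$, so $W$ visits
neither during $(\sigma,\tau)$. We check by induction that during this period the
two walks agree, neither erases its memory, the memories agree outside $\mathcal P$,
and $W'$ stores only identities on $\mathcal P$. A step to a site outside
$\mathcal P$ preserves these properties. A step to a site of $\mathcal P$ at a time
$u<\tau$ is neither fresh nor a collision for $W$. So $m_u$ and the matching stored
by $W$ are both the identity, both walks go straight, and the properties are again
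preserved. The positions then also agree at time $\tau$.

A mark laid by $W$ at a time $u\in(\sigma,\sigma+j]$ with $m_u\ne\id$ is also a mark
of $W'$. The mark laid at the $i$-th multiple of $\ell$ in $(\sigma,\sigma+j]$ is
within distance $\ell$ of the mark $X'((i-1)\ell)$ of $W'$. The bound on
$\lambda_{\sigma+j}$ now follows from \eqref{eq:w}.
\end{proof}

Consider the decreasing events
\[
 G_j=\{\sigma\le t+t_*,\ \lambda_\sigma\le\lambda+\Lambda,\ \lambda'_j\le\Lambda\}
 \in\F_{\sigma+j}.
\]
By Lemma~\ref{lem:local}(a) and Proposition~\ref{prop:crowd}, $\P_t(G_n^c)$ is
negligible. By Lemma~\ref{lem:agree},
\begin{equation}\label{eq:level}
 \lambda_{\sigma+j}\le\lambda+5\Lambda\le K^{26}\qquad
 \text{on }G_j\cap\{\sigma+j\le\tau\}.
\end{equation}

\begin{lemma}\label{lem:hit}
We have $\P_t(\tau\le n)\le\delta$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:local}(b) gives $\P_t(\tau\le\sigma+\ell)\le\eps$. For $j\in\ell\N$
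with $j\le n$, let $\mathcal A_j\in\F_{\sigma+j}$ be the event that $G_j$ holds,
$\sigma+j\le\tau$, and $X'(j)$ is within distance $3\ell$ of a mark laid by $W$ up
to time $\sigma$. Every site of $\mathcal P$ is within distance $\ell$ of such a
mark. So if $G_n$ holds and $\tau\in(\sigma+j+\ell,\sigma+j+2\ell]$, then
$\mathcal A_j$ occurs. On $\mathcal A_j$, a collision in that interval has
$\P_{\sigma+j}$-probability at most $\eps$, by \eqref{eq:level} and
Lemma~\ref{lem:local}(b). Therefore
\[
 \P_t(\tau\le n)\le\P_t(G_n^c)+\eps+\eps\sum_j\P_t(\mathcal A_j).
\]
On $G_0$ we have $|X(s)-X(\sigma)|\le n+t_*\le e^{2K}$ for all $s\le\sigma$. So we
may apply \eqref{eq:G2} to $W'$, and with \eqref{eq:w} we find
\begin{align*}
 \sum_j\P_\sigma(\mathcal A_j)
 &\le4\sum_{s\in\T,\ s\le\sigma}\E_\sigma\sum_j
   \mathbf 1\{\lambda'_j\le\Lambda\}\,w(X'(j)-X(s))^2\\
 &\le CK^{13}\sum_{s\in\T,\ s\le\sigma}w(X(\sigma)-X(s))
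 \le CK^{13}\lambda_\sigma\le CK^{39}.
\end{align*}
Outside $G_0$ the left side vanishes. Hence
$\P_t(\tau\le n)\le C\eps K^{39}\le\delta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:drift}]
By Lemma~\ref{lem:agree},
\begin{align*}
 X(T)-X(\sigma\wedge T)
 &=\mathbf 1\{\sigma<T\}\big(X'(T-\sigma)-X'(0)\big)\\
 &\quad+\mathbf 1\{\tau<T\}\Big(\big[X(T)-X(\tau)\big]
   -\big[X'(T-\sigma)-X'(\tau-\sigma)\big]\Big).
\end{align*}
The first term has $\E_t$-mean zero. Indeed, by the symmetry $x\mapsto-x$, the
vector $\E_\sigma[X'(j)-X'(0)]$ is for each $j$ a deterministic odd function of
$V(\sigma)$. Given $\F_{s-1}$ and $\sigma=s$, the direction $V(\sigma)$ is uniform
among those perpendicular to $V(s-1)$, so its law is symmetric.

For the second term we condition on $\F_\tau$. The event
$\{\tau<T\}\cap G_{\tau-\sigma}$ belongs to $\F_\tau$ and has probability at most
$\delta$ by Lemma~\ref{lem:hit}. On it, both $\lambda_\tau$ and
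$\lambda'_{\tau-\sigma}$ are at most $\lambda+5\Lambda$, by \eqref{eq:level} and the
definition of $G_j$. So the conditional mean of each square bracket has norm at most
$D_n(\lambda+5\Lambda)$. The rest of $\{\tau<T\}$ is contained in $G_n^c$ and
contributes at most $2n\P_t(G_n^c)\le1$.
\end{proof}

\section{Completion of the proof}\label{sec:end}

\subsection{The induction step}

Assumption $\Hyp(0)$ is trivial. Suppose that $\Hyp(n)$ holds with $n<\bar T$, and
let $\lambda+5\Lambda\le K^{26}$. For $t\le T\le n$, Lemma~\ref{lem:local}(a) gives
$\E_t|X(\sigma_t\wedge T)-X(t)|\le t_*+1$ on $\{\lambda_t\le\lambda\}$. Together
with Proposition~\ref{prop:drift} and $2\delta\le1/3$, this yields
\[
 D_n(\lambda)\le t_*+2+\tfrac13D_n(\lambda+5\Lambda).
\]
We apply this $K$ times starting from $\lambda=6\Lambda$, which is allowed because
$(6+5K)\Lambda\le K^{26}$. By \eqref{eq:trivial},
\[
 D_n(6\Lambda)\le\tfrac32(t_*+2)+3^{-K}n\le2t_*,\qquad\text{so}\qquad
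 D_{n+1}(6\Lambda)\le2t_*+1\le3t_* .
\]
This proves $\Hyp(\bar T)$. From now on we use Sections~\ref{sec:green}
and~\ref{sec:restart} with $n=\bar T$.

\subsection{The diffusion constant: proof of \eqref{eq:var}}

Telescoping $|X(T)-X(t)|^2$ in $t$ gives the Green--Kubo identity
\[
 \E|X(T)|^2=\sum_{t=0}^{T-1}(2a_t-1),\qquad
 a_t=\E\big[V(t)\cdot(X(T)-X(t))\big].
\]
By $\Hyp(\bar T)$ and Proposition~\ref{prop:crowd}, $|a_t|\le3t_*+1$ for every $t$.
Since $1/q\le t_*$ and $\delta t_*\ge1$, it suffices to prove that
\begin{equation}\label{eq:at}
 |a_t-1/q|\le C\delta t_*\qquad\text{for }t_*\le t\le T-t_* .
\end{equation}

Let $F=V(t)\cdot(X(\sigma_t\wedge T)-X(t))$. Proposition~\ref{prop:drift} with
$\lambda=\Lambda$, together with Proposition~\ref{prop:crowd}, gives
$|a_t-\E F|\le6\delta t_*+2$. We compare $F$ with
\[
 g=\min\{j\ge1:\ m_{t+j}(V(t))\ne V(t)\},
\]
which is geometric with mean $1/q$. By Proposition~\ref{prop:crowd} and
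Lemma~\ref{lem:local}(a), outside an event of negligible probability we have
$g\le t_*$ and $\sigma_t\le t+t_*$, and then $|F-g|\le2t_*$. If in addition
$(t,t+t_*]$ contains no collision, then by \eqref{eq:free} the first turn after $t$
is at $t+g$. This turn is fresh, since it would otherwise be a collision of type
(ii), and so $F=g$. A collision in $(t,t+t_*]$ has probability at most $2\eps$, by
Proposition~\ref{prop:crowd} and Lemma~\ref{lem:local}(b) at time $t-t_*$. Finally,
the negligible event contributes at most $1$ to $\E|F-g|$ by Cauchy--Schwarz, since
$|F|\le T$ and $\E g^2\le2q^{-2}$. Thus $\E|F-g|\le4\eps t_*+1$, and \eqref{eq:at}
follows.

\subsection{Closing and traveling far: proof of \eqref{eq:clo} and \eqref{eq:tail}}

Take $t=0$ and $\lambda=1$ in Section~\ref{sec:restart}. The walk goes straight
until $\sigma_0$, and any later visit to the origin is a collision at a site of
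$\mathcal P$. So $\tau\le\tauclo$, and \eqref{eq:clo} follows from
Lemma~\ref{lem:hit}.

The bound \eqref{eq:tail} is trivial for $T\le\ell$, so let $T>\ell$. The
Azuma--Hoeffding inequality states that a sum of $k$ real martingale differences,
each bounded in absolute value by $b$, exceeds $x$ in absolute value with
probability at most $2e^{-x^2/(2kb^2)}$. Apply it with $b=2\ell$ to each coordinate
of $M(k\ell)-M(0)$, and take a union bound over $k\le T/\ell$. Except with
negligible probability, $|M(k\ell)-M(0)|\le K\sqrt{\ell T}$ for all these $k$, and
also $\zeta>T$ by Proposition~\ref{prop:crowd}. Then \eqref{eq:M} gives
\[
 \max_{t\le T}|X(t)|\le K\sqrt{\ell T}+6t_*+\ell\le2K\sqrt{\ell T}.
\]
This completes the proof of Theorem~\ref{th:main}, and hence of
Theorems~\ref{th:strong} and~\ref{th:EGH}.\qed

\end{document}
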